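\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ES}{\mathbf{E}}
\newcommand{\PS}{\mathbf{P}}
\newcommand{\Gb}{\overline G}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hs}{\mathfrak{H}}
\newcommand{\Dom}{\mathbb{D}^{1,2}}
\newcommand{\ind}{\mathbf{1}}

\title{The Probability of Delay in Many-Server Queues with General Service Times in the Halfin--Whitt Regime}
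\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit $X$ of the centered and scaled stationary number of jobs in the GI/GI/N queue in the Halfin--Whitt regime, with spare capacity parameter $\beta$. This limit is known to exist for a large class of service distributions. Outside a few special cases, it has not been known whether the Halfin--Whitt (Erlang C) formula used in staffing overestimates or underestimates the probability of delay $\P\{X>0\}$. We show that $X$ satisfies an exact one-dimensional stationarity equation. It is the equation of the Halfin--Whitt diffusion, with the diffusion coefficient replaced by an explicit functional of two renewal processes run backward in time. We use it to prove that, when the arrivals are no more variable than Poisson, the Halfin--Whitt formula bounds the probability of delay and the whole tail of the queue length from above if the service density is log-concave, and from below if it is log-convex. In the log-convex case we also give an explicit two-moment upper bound. Finally, we show that when the service distribution spreads over many time scales, as log-normal distributions with a large shape parameter do, the probability of delay converges to $2(1-\Phi(\beta))$. For Poisson arrivals this is up to twice the Erlang C value.
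\end{abstract}

\section{Introduction.}

\subsection{Background and motivation.}

Large service systems are commonly staffed by the square-root rule, which rests on a theorem of Halfin and Whitt \cite{HW}. Consider $N$ servers and exponential service times of mean one. Let jobs arrive as a renewal process with rate $N-\beta\sqrt N$, whose interarrival times have squared coefficient of variation $\sigma^2$. The stationary number of jobs $X^{(N)}$ then satisfies $(X^{(N)}-N)/\sqrt N\Rightarrow X$, and $\P\{X>y\}=\Psi_v(y)$ for $y\ge0$, where $v=(1+\sigma^2)/2$ and
\begin{equation}\label{HWformula}
\Psi_v(y)\doteq\alpha\Big(\frac{\beta}{\sqrt v}\Big)e^{-\beta y/v},\qquad \alpha(b)\doteq\Big(1+\frac{b\,\Phi(b)}{\phi(b)}\Big)^{-1}
\end{equation}
(see also \cite{W04}). Here $\Phi$ and $\phi$ are the standard normal c.d.f.\ and density. For Poisson arrivals $v=1$, and \eqref{HWformula} is the limit of the Erlang C formula. A target for the probability of delay, or for the fraction of jobs that wait longer than a given time, is met by solving \eqref{HWformula} for $\beta$.

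Measured service times are rarely exponential \cite{BrownEtAl}. Aghajani and Ramanan \cite{AR} proved that the limit $X$ exists for a large class of service distributions, and identified its law as a marginal of the invariant distribution of a stochastic partial differential equation. They left the qualitative analysis of that law open. In particular, their theorem does not say whether a system staffed by \eqref{HWformula} meets its target. Numerical work has long suggested that the probability of delay is close to the Erlang C value, lying below it for regular service times and above it for variable ones; see \cite{Tijms}, and \cite{W83} for conjectured comparisons of M/G/N queues. The purpose of this paper is to prove such comparisons for the limit, and to show that the error need not be small.

\subsection{Main results and contributions.}

Our first result, Theorem \ref{thm_eq}, is a one-dimensional equation for the law of $X$. With exponential service, $X$ has the stationary law of a diffusion, and $\E[(\beta-X^-)f(X)]=v\,\E[f'(X)]$ for test functions $f$. We show that for general service distributions
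\begin{equation}\label{intro_eq}
\E[(\beta-X^-)f(X)]=\E[(v+\Delta)f'(X)],
\end{equation}
where $\Delta$ has the following description. Look backward in time from a stationary instant, and mark the times at which the queue was nonempty. Run two independent renewal processes with the service distribution through this past, one ordinary and one in equilibrium, until either has a point at an unmarked time. Then $\Delta$ is the conditionally expected difference between their numbers of points, the last point being counted with weight $(1-\sigma^2)/2$.

The marked set is complicated, but the sign of $\Delta$ often does not depend on it. For $\sigma^2\le1$, we show that $\Delta\le0$ for \emph{every} marked set if the service density is log-concave, and $\Delta\geq 0$ for every marked set if it is log-convex. This gives our main result, Theorem \ref{thm_comp}: for all $\beta>0$ and $y\ge0$,
\[
\P\{X>y\}\le\Psi_v(y)\quad\text{(log-concave)},\qquad\qquad \P\{X>y\}\ge\Psi_v(y)\quad\text{(log-convex)}.
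\]
So the Halfin--Whitt formula is safe for every service level target when service times are Erlang or sums of independent exponentials, and it is optimistic for every target when they are hyperexponential. The exponential distribution belongs to both classes, so both bounds are sharp. The condition $\sigma^2\le1$ cannot be dropped. In the log-convex case we also obtain an explicit upper bound, and hence a safe staffing rule.

Theorem \ref{thm_diffuse} identifies a new explicitly solvable regime. As the service distribution spreads over many time scales, the scaled number of idle servers converges to the value at time one of a Brownian motion started at $\beta$ and absorbed at zero. The probability of delay converges to $2(1-\Phi(\beta))$, whatever the value of $\sigma^2$. Thus the near insensitivity seen in numerical tables is not uniform in the service distribution.

The two techniques that may be useful for other many-server models are the following.
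\begin{enumerate}
\item Time invariance is turned into a Gaussian integration by parts formula that involves only first derivatives (Lemma \ref{lem_shift}). This replaces the adjoint equation of the infinite-dimensional Markov process by \eqref{intro_eq}.
\item The derivatives are occupation measures of stopped renewal processes. They can therefore be compared by total positivity, without knowing the law of the stopping set (Lemmas \ref{lem_concave} and \ref{lem_convex}).
\end{enumerate}

\subsection{Relation to prior work.}

The limiting probability of delay has been computed for exponential service times \cite{HW}, for mixtures of an exponential and a point mass at zero \cite{W05}, and for deterministic service times \cite{JMM}. An implicit description for service times with finite support is given in \cite{GM}, and heuristic approximations in \cite{W04}. For general service times, Gamarnik and Goldberg \cite{GG} proved tightness and bounded the tail exponent of the queue length. The closest work to ours is that of Goldberg \cite{Gol}, who proved upper bounds on the probability of delay of the form $e^{-\epsilon_1\beta^2}$ as $\beta\to\infty$ and $1-\epsilon_2\beta$ as $\beta\to0$, with small constants $\epsilon_1,\epsilon_2$. Li and Goldberg \cite{LG} and Hong \cite{Hong} give bounds that hold for every $N$; those of \cite{LG} include the probability of delay but carry very large constants, and those of \cite{Hong} concern the mean queue length. None of these results compares the probability of delay for general service times with \eqref{HWformula}.

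We start from the convolution equation of Reed \cite{Reed}, in the form used in \cite{AR,AR2}. Equations such as \eqref{intro_eq} are the basis of Stein's method, which is applied to many-server queues in \cite{BD}. The use of Malliavin calculus to obtain them is due to Nourdin and Peccati \cite{NP}, and the passage to a density formula follows Nourdin and Viens \cite{NV}. Lemma \ref{lem_concave} adapts the determinant argument of Karlin and McGregor \cite{KM}. Lemma \ref{lem_convex} is a single-crossing argument in the spirit of Brown's comparison of renewal processes \cite{Brown}.

\subsection{Some common notation.}

We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. The service distribution has c.d.f.\ $G$, density $g$, tail $\Gb=1-G$, hazard rate $h=g/\Gb$, mean one and variance $c^2$. Its equilibrium distribution has density $\Gb$, c.d.f.\ $G_e$ and tail $\Gb_e$. In convolutions, $g$ and $\Gb$ are set to zero on $(-\infty,0)$. We let $0=S_0<S_1<\cdots$ be a random walk with step density $g$, independent of everything else, and $U=\sum_{j\ge0}\PS\{S_j\in\cdot\}$ its renewal measure. The symbols $\PS$ and $\ES$ refer to this walk alone, while $\P$ and $\E$ average over all randomness.

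\section{Assumptions and main results.}\label{sec_main}

\subsection{Main assumptions.}

Jobs are served in order of arrival by $N$ identical servers. Service times are i.i.d.\ and independent of the arrivals. The following conditions are those of \cite{AR}, and they are in force throughout the paper.

\begin{assumption}\label{asm_arr}
The interarrival times are i.i.d.\ copies of $A/(N-\beta\sqrt N)$, where $\beta>0$. The variable $A$ is non-lattice and unbounded, with mean one, variance $\sigma^2$ and a finite moment of some order greater than two.
\end{assumption}

\begin{assumption}\label{asm_ser}
The service distribution has mean one, and $h$ is bounded with a bounded continuous derivative. For some $\epsilon>0$, $G$ has a finite moment of order $3+\epsilon$, and $g'$ has a bounded weak derivative that is $\mathcal O(x^{-2-\epsilon})$ as $x\to\infty$.
\end{assumption}

Examples are given in Appendix \ref{apx}. By \cite[Theorem 2.2]{AR}, $(X^{(N)}-N)/\sqrt N$ converges in distribution to a random variable $X$. Its law is the object of this paper.

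\subsection{The stationary limit process and main results.}

Let $\{\xi(t);t\in\R\}$ be a continuous centered stationary Gaussian process with covariance
\begin{equation}\label{Gamma}
\Gamma(t)\doteq\int_0^\infty\Gb(s+|t|)\big(G(s)+\sigma^2\Gb(s)\big)ds=\Gb_e(|t|)+(\sigma^2-1)\int_0^\infty \Gb(s)\Gb(s+|t|)\,ds.
\end{equation}
The function $\Gamma$ is positive, integrable and nonincreasing in $|t|$.

\begin{proposition}\label{prop_rep}
The equation
\begin{equation}\label{reed}
X(t)=\xi(t)-\beta+\int_0^\infty g(s)X(t-s)^+ds,\qquad t\in\R,
\end{equation}
has a minimal solution. This solution is stationary and integrable, $\E[X(0)^-]=\beta$, and $X(0)$ has the law of $X$.
\end{proposition}

Proposition \ref{prop_rep} is proved in Section \ref{sec_rep}. From now on we take $X=X(0)$.

\begin{definition}\label{def_Delta}
Let $\B\subset(0,\infty)$ be a Borel set. Consider a renewal process with step density $g$, stopped at its first point outside $\B$. Use the subscript $o$ if its first point has density $g$, and $e$ if its first point has density $\Gb$. Let $u_o,u_e$ be the intensities of the stopped processes, the last point included, and let $R_o(s),R_e(s)$ be the probabilities that they have not stopped by time $s$. Thus
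\[
u_o=g+(\ind_\B u_o)*g,\qquad u_e=\Gb+(\ind_\B u_e)*g,\qquad R_i(s)=1-\int_0^s\ind_{\B^c}u_i,\quad i=o,e.
\]
When $u_o$ and $u_e$ are integrable, set $\theta\doteq(1-\sigma^2)/2$ and
\begin{equation}\label{Delta}
\Delta(\B)\doteq\int_0^\infty\big(\ind_\B+\theta\ind_{\B^c}\big)(u_oR_e-u_eR_o)\,ds .
\end{equation}
\end{definition}

\begin{theorem}\label{thm_eq}
Let $\B=\{s>0:X(-s)>0\}$. The random variable $T\doteq\frac{1+\sigma^2}{2}+\Delta(\B)$ is well defined and integrable, $X$ has a density $p$, and for every bounded Lipschitz function $f$,
\begin{equation}\label{stein}
\E[(\beta-X^-)f(X)]=\E[Tf'(X)].
\end{equation}
Moreover, $\overline T(x)\doteq\E[T\mid X=x]$ is positive for almost every $x$, and
\begin{equation}\label{density}
p(x)=\frac{\beta\,\P\{X>0\}}{\overline T(x)}\exp\Big(\int_0^x\frac{z^--\beta}{\overline T(z)}\,dz\Big).
\end{equation}
\end{theorem}

Theorem \ref{thm_eq} is proved in Section \ref{sec_eq}. For exponential service times $u_o=u_e$, so $\Delta=0$ and \eqref{density} reduces to the Halfin--Whitt density. We now state our main result.

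\begin{theorem}\label{thm_comp}
Suppose $\sigma^2\le1$, and let $\Psi_v$ be as in \eqref{HWformula}.
\begin{enumerate}
\item[a.] If $g$ is log-concave, then for all $y\ge0$,
\[\P\{X>y\}\le\Psi_{(\sigma^2+1)/2}(y).\]
\item[b.] If $g$ is log-convex, then for all $y\ge0$,
\[\Psi_{(\sigma^2+1)/2}(y)\le\P\{X>y\}\le\Psi_{(\sigma^2+c^2)/2}(y).\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_wait}
Suppose the arrivals are Poisson, and let $W^{(N)}$ be the stationary waiting time. For every $y\ge0$, the limit of $\P\{\sqrt N\,W^{(N)}>y\}$ exists. It is at most the Erlang C value $\alpha(\beta)e^{-\beta y}$ if $g$ is log-concave, and at least this value if $g$ is log-convex.
\end{corollary}

Both statements are proved in Section \ref{sec_comp}. The upper bound in part b has decay rate $2\beta/(\sigma^2+c^2)$, which for Poisson arrivals is the exact tail exponent \cite{GG}.

To state the last result, define
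\[
\delta(G)\doteq\sup_{t>0}\,t\,\Gb(t).
\]
This is the maximum of the density of the logarithm of an equilibrium service time. It is small when no single time scale carries much of the load.

\begin{theorem}\label{thm_diffuse}
Fix $\beta$ and $\sigma^2$. Let $G_n$ be service distributions that satisfy Assumption \ref{asm_ser} and $\delta(G_n)\to0$, and let $X_n$ be the corresponding limits. Then $X_n^-$ converges in distribution to the value at time one of a standard Brownian motion started at $\beta$ and absorbed at zero, and
\[
\lim_{n\to\infty}\P\{X_n>0\}=2(1-\Phi(\beta)).
\]
\end{theorem}

Theorem \ref{thm_diffuse} is proved in Section \ref{sec_diffuse}. It applies to log-normal distributions whose shape parameter tends to infinity, and to suitable hyperexponential distributions (see Appendix \ref{apx}). The limit is $0.317$ at $\beta=1$ and $0.046$ at $\beta=2$, while the Erlang C values are $0.223$ and $0.027$. The ratio tends to $2$ as $\beta\to\infty$.

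\begin{remark}
For every $\sigma^2>1$, both comparisons with $\Psi_{(\sigma^2+1)/2}$ fail. By \eqref{reed}, $\P\{X>0\}\ge1-\Phi(\beta/\sqrt{\Gamma(0)})$. For the Erlang distribution with two phases, $\Gamma(0)=1+\frac58(\sigma^2-1)>(1+\sigma^2)/2$, so part a fails for large $\beta$. Also $2(1-\Phi(\beta))<\Psi_{(\sigma^2+1)/2}(0)$ for large $\beta$, so the lower bound in part b fails by Theorem \ref{thm_diffuse}.
\end{remark}

\begin{remark}
Two natural strengthenings are not proved here. We do not know whether the inequalities of Corollary \ref{cor_wait} hold for each finite $N$. We also conjecture that Theorem \ref{thm_diffuse} describes the worst case for Poisson arrivals, that is, that $\P\{X>0\}\le2(1-\Phi(\beta))$ for every service distribution. The theorem shows only that no smaller bound is possible.
\end{remark}

\section{A stationary representation of the limit.}\label{sec_rep}

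In Section \ref{sec_stop} we read \eqref{reed} as the dynamic programming equation of a stopping problem. In Section \ref{sec_ident} we use this to identify its minimal solution with the limit found in \cite{AR}.

\subsection{An optimal stopping problem.}\label{sec_stop}

For a function $f$ on $\R$, let $V_1f=f$ and $V_{m+1}f=f+g*(V_mf)^+$. By backward induction,
\begin{equation}\label{snell}
V_mf(t)=\sup_{1\le\nu\le m}\ES\sum_{j<\nu}f(t-S_j),
\end{equation}
where $\nu$ ranges over stopping times of the walk and the sum starts at $j=0$. We use these operators only on random functions with $\sup_t\E|f(t)|<\infty$, so all expressions below are almost surely finite. Clearly $V_mf$ increases with $m$ and with $f$, and
\begin{equation}\label{lip}
|V_mf(t)-V_m\tilde f(t)|\le\sum_{j<m}\ES|f-\tilde f|(t-S_j).
\end{equation}

Suppose that $y=f+g*y^+$, and let $\tau=\inf\{j\ge1:y(t-S_j)\le0\}$. Then $y\ge V_mf$ by induction, and iterating the equation gives
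\[
y(t)=\ES\sum_{j<\tau\wedge m}f(t-S_j)+e_m(t),\qquad e_m(t)\doteq\ES[y(t-S_m);\tau>m]\ge0.
\]
Taking $\nu=\tau\wedge m$ in \eqref{snell}, first for $f$ and then for $f+\beta/2$, we obtain
\begin{gather}
V_mf(t)\le y(t)\le V_mf(t)+e_m(t),\label{sandwich}\\
\tfrac\beta2\,\ES[\tau\wedge m]\le V_m(f+\tfrac\beta2)(t)-y(t)+e_m(t).\label{taubound}
\end{gather}
Define $X_\beta(t)\doteq\lim_mV_m(\xi-\beta)(t)$. This process is stationary. By monotone convergence and \eqref{sandwich}, it is the minimal solution of \eqref{reed}, once it is known to be finite.

\subsection{Proof of Proposition \ref{prop_rep}.}\label{sec_ident}

We use two facts from \cite{AR}. First, $\E[X^+]<\infty$, by the uniform bound in \cite[Corollary 5.1]{AR} and Fatou's lemma. Second, by \cite[Theorem 2.2 and Definitions 4.1 and 6.1]{AR}, there is a process $\{\tilde X_t;t\ge0\}$ such that each $\tilde X_t$ has the law of $X$ and
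\[
\tilde X_t\wedge0=Z_0(t)-\mathcal H_t+K_t-\int_0^tg(t-s)K_s\,ds,\qquad K_t=\sigma B_t-\beta t-\tilde X_t^++\tilde X_0^+.
\]
Here $B$ is a standard Brownian motion, $Z_0$ is a random element of the Sobolev space $\mathbb H^1(0,\infty)$, and
\[
\mathcal H_t=\iint_{[0,\infty)\times[0,t]}\frac{\Gb(x+t-s)}{\Gb(x)}\,\mathcal M(dx,ds),
\]
where $\mathcal M$ is a white noise based on $g(x)\,dx\,ds$ and independent of $B$. Eliminating $K$ gives $\tilde X=\zeta+g*\tilde X^+$, where
\[
\zeta_t=Z_0(t)+\tilde X_0^+\Gb(t)-\beta G_e(t)+\sigma\int_0^t\Gb(t-s)\,dB_s-\mathcal H_t,
\]
and we set $\tilde X_t=\zeta_t=0$ for $t<0$.

Extend $B$ and $\mathcal M$ to negative times. Let $\xi(t)$ be given by the last two terms of $\zeta_t$, with the time integrals taken over $(-\infty,t]$. Since $\int_0^zg/\Gb^2=G(z)/\Gb(z)$, the covariance of $\xi$ is \eqref{Gamma}. Functions in $\mathbb H^1(0,\infty)$ vanish at infinity, so $\zeta_t-(\xi(t)-\beta)\to0$ in probability as $t\to\infty$. Since $\tilde X_t\ge\zeta_t$, the variable $X$ stochastically dominates $\xi(0)-\beta$, and hence $\E|X|<\infty$. The family $\zeta_t=\tilde X_t-g*\tilde X^+(t)$ is then uniformly integrable, so the convergence holds in $\mathbb L^1$. By \eqref{lip}, for each $m$ and each constant $a$,
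\begin{equation}\label{close}
\lim_{t\to\infty}\E\big|V_m(\zeta+a)(t)-V_m(\xi-\beta+a)(t)\big|=0.
\end{equation}

The first inequality in \eqref{sandwich} now gives $\E[V_m(\xi-\beta)(0)]\le\E[X]$. Hence $X_\beta(0)$ is integrable. This holds for every $\beta>0$, and in particular for $\beta/2$. Apply \eqref{taubound} with $y=\tilde X$, and note that $\E[e_m(t)]\le\E[X^+]$. We find
\begin{equation}\label{taubound2}
\limsup_{t\to\infty}\tfrac\beta2\,\E[\tau\wedge m]\le\E[X_{\beta/2}(0)]+\E[X^-].
\end{equation}
So $\limsup_t\P\{\tau>m\}=\mathcal O(1/m)$. Because $\tilde X_{t-S_m}^+$ is stochastically dominated by the integrable variable $X^+$, it follows that $\lim_m\limsup_t\E[e_m(t)]=0$. By \eqref{sandwich} and \eqref{close},
\[
\lim_{m\to\infty}\limsup_{t\to\infty}\E\big|\tilde X_t-V_m(\xi-\beta)(t)\big|=0.
\]
Thus $X_\beta(0)$ has the law of $X$. Taking expectations in \eqref{reed} gives $\E[X^-]=\beta$. \qed

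\medskip
The bound \eqref{taubound} also applies to the stationary solution itself. As in \eqref{taubound2}, it shows that
\begin{equation}\label{Etau}
\E[\tau]<\infty,\qquad\text{where}\quad\tau=\inf\{j\ge1:X(-S_j)\le0\}.
\end{equation}

\section{The stationarity equation.}\label{sec_eq}

Section \ref{sec_gauss} contains an integration by parts formula for the time shift. In Section \ref{sec_deriv} we compute the derivatives to which it will be applied, and in Section \ref{sec_eqproof} we prove Theorem \ref{thm_eq}.

\subsection{Gaussian calculus and the time shift.}\label{sec_gauss}

Let $\hs$ be the closed linear span of $\{\xi(t)\}$ in $\mathbb L^2$. Let $D$ be the Malliavin derivative, with values in $\hs$ and domain $\Dom$. We use the following standard facts \cite[Chapters 1 and 2]{Nualart}. The operator $D$ is closed. For $F\in\Dom$ and $\eta\in\hs$,
\[
\mathrm{Var}(F)\le\E\|DF\|^2,\qquad\E[\eta F]=\E\langle\eta,DF\rangle,\qquad D(F^+)=\ind_{\{F>0\}}DF.
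\]
If $DF\ne0$ almost surely, then $F$ has a density, and $Df(F)=f'(F)DF$ for every Lipschitz function $f$.

The maps $\xi(s)\mapsto\xi(s+t)$ extend to a strongly continuous unitary group $e^{tJ}$ on $\hs$. For a functional $Y$ of $\xi$, let $Y_t$ be the same functional of $\xi(\cdot+t)$.

\begin{lemma}\label{lem_shift}
Let $F,Y\in\Dom$. Suppose that $DY$ lies in the domain of $J$ almost surely, and $\E\|JDY\|^2<\infty$. Then
\[
\frac{d}{dt}\E[FY_t]\Big|_{t=0}=\E\langle DF,JDY\rangle.
\]
\end{lemma}

\begin{proof}
Let $f_n,y_n\in\hs^{\otimes n}$ be the symmetric kernels in the chaos expansions of $F$ and $Y$. Write $J_i$ for $J$ acting on the $i$th factor. The hypotheses imply that $y_n$ lies in the domain of $J_1$, and that
\[
\sum_nn\,n!\,\|f_n\|^2<\infty,\qquad\sum_nn\,n!\,\|J_1y_n\|^2<\infty.
\]
By symmetry, $y_n$ lies in the domain of each $J_i$, and $\|J_iy_n\|=\|J_1y_n\|$. We have
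\[
\E[FY_t]=\sum_nn!\,\langle f_n,e^{tJ_1}\cdots e^{tJ_n}y_n\rangle.
\]
The difference quotient at $0$ of the $n$th term is bounded by $n\,n!\,\|f_n\|\|J_1y_n\|$, which is summable. Since $f_n$ is symmetric, this quotient converges to $n\,n!\,\langle f_n,J_1y_n\rangle$. The sum of these limits is $\E\langle DF,JDY\rangle$.
\end{proof}

For a finite measure $\mu$ on $[0,\infty)$, write $\xi[\mu]\doteq\int\xi(-s)\mu(ds)\in\hs$. Then
\begin{equation}\label{inner}
\langle\xi[\mu],e^{tJ}\xi[\gamma]\rangle=\iint\Gamma(r-s+t)\,\mu(dr)\gamma(ds).
\end{equation}
By \eqref{Gamma}, the Fourier transform of $\Gamma$ is
\[
\widehat\Gamma(\omega)=\omega^{-2}\big(2\,\mathrm{Re}(1-\widehat g(\omega))+(\sigma^2-1)|1-\widehat g(\omega)|^2\big).
\]
So $\omega^2\widehat\Gamma(\omega)$ is bounded. By Plancherel's theorem, if $\gamma$ has a square integrable density $k$, then $\xi[\gamma]$ lies in the domain of $J$ and
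\begin{equation}\label{Jbound}
\|J\xi[\gamma]\|^2\le C\int k^2,
\end{equation}
where $C$ depends only on $\sigma$.

\subsection{Derivatives of the limit process.}\label{sec_deriv}

Let $\B=\{s>0:X(-s)>0\}$, and define
\[
\mu\doteq\delta_0+\ind_\B u_o\,ds,\qquad\gamma\doteq\ind_\B u_e\,ds,\qquad Y\doteq\int_0^\infty\Gb(s)X(-s)^+ds.
\]

\begin{lemma}\label{lem_deriv}
The integrals $\int u_o$ and $\int u_e$ have finite expectations. Moreover, $X,Y\in\Dom$, with $DX=\xi[\mu]$ and $DY=\xi[\gamma]$, and $\E\|JDY\|^2<\infty$.
\end{lemma}

\begin{proof}
We have $\mu=\sum_{j\ge0}\PS\{S_j\in\cdot\,,\tau>j\}$. Both the total mass of $\mu$ and $\int u_o$ equal $\ES[\tau]$, which has finite expectation by \eqref{Etau}.

Write $X^m=V_m(\xi-\beta)$. By induction and the chain rule, $DX^m(0)=\xi[\mu^m]$, where
\[
\mu^m=\sum_{j<m}\PS\{S_j\in\cdot\,,\ X^{m-i}(-S_i)>0\text{ for }1\le i\le j\}.
\]
Since $X^m\uparrow X$, we have $\mu^m\uparrow\mu\le U$. The constant $C_1\doteq\sup_r\int\Gamma(r-s)U(ds)$ is finite, because $\Gamma$ is integrable and monotone in $|t|$, and $U$ is uniformly bounded on unit intervals. Hence
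\[
\|\xi[\mu]-\xi[\mu^m]\|^2\le C_1(\mu-\mu^m)([0,\infty)),
\]
and the right-hand side tends to zero in $\mathbb L^1$. Also $X^m(0)\to X$ in $\mathbb L^1$, and then in $\mathbb L^2$ by the variance inequality. Since $D$ is closed, $DX=\xi[\mu]$.

By stationarity, $D(X(-s)^+)=\ind_\B(s)\xi[\mu_s]$, where $\mu_s$ is the analog of $\mu$ for the walk started at $s$. Conditioning on the first point of the equilibrium process shows that $\gamma=\int_0^\infty\Gb(s)\ind_\B(s)\mu_s\,ds$. Therefore $DY=\xi[\gamma]$, and the expected mass of $\gamma$ is at most $\E[\tau]$. It follows that $\E\int u_e\le1+\E[\tau]$. Finally, an equilibrium renewal process has intensity one, so $u_e\le1$. Thus \eqref{Jbound} gives $\E\|JDY\|^2\le C\,\E[\tau]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_eq}.}\label{sec_eqproof}

Lemma \ref{lem_deriv} shows that $T$ is well defined and integrable. Since $\Gamma>0$ and $\mu\ge\delta_0$, we have $\|DX\|^2\ge\Gamma(0)>0$, so $X$ has a density.

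By Fubini's theorem and \eqref{reed},
\[
Y_t-Y=\int_0^t\big(X(s)^+-g*X^+(s)\big)ds=\int_0^t\big(\xi(s)-\beta+X(s)^-\big)ds.
\]
The integrand is continuous in $\mathbb L^1$ as a function of $s$. Applying Lemma \ref{lem_shift} with $F=f(X)$, we obtain
\[
\E[(\xi(0)-\beta+X^-)f(X)]=\E[f'(X)\langle\xi[\mu],J\xi[\gamma]\rangle].
\]
We also have $\E[\xi(0)f(X)]=\E[f'(X)\int\Gamma\,d\mu]$. Subtracting and using \eqref{inner}, we see that \eqref{stein} holds with $T$ replaced by
\[
T[\Gamma]\doteq\int\Gamma\,d\mu-\frac{d}{dt}\Big|_{t=0}\iint\Gamma(r-s+t)\,\mu(dr)\gamma(ds).
\]

It remains to show that $T[\Gamma]=T$. Decomposing according to the last point before time $s$ gives, for $s\ge0$,
\begin{equation}\label{lastpoint}
R_o(s)=(\mu*\Gb)(s),\qquad R_e(s)=\Gb_e(s)+(\gamma*\Gb)(s).
\end{equation}
Write $\Gamma=\Gamma_1+(\sigma^2-1)\Gamma_2$ as in \eqref{Gamma}, and set $d\doteq u_oR_e-u_eR_o$. Since $\Gamma_1'(z)=-\mathrm{sgn}(z)\Gb(|z|)$, \eqref{lastpoint} yields
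\[
T[\Gamma_1]=\int(\Gb_e+\gamma*\Gb)\,d\mu-\int(\mu*\Gb)\,d\gamma=\int R_e\,d\mu-\int R_o\,d\gamma=1+\int_\B d .
\]
Next, $\int\Gamma_2\,d\mu=\int R_o\Gb$, and
\[
\iint\Gamma_2(r-s+t)\,\mu(dr)\gamma(ds)=\int_0^\infty R_o(z)\,(\gamma*\Gb)(z+t)\,dz.
\]
The function $R_o$ is integrable. The function $\gamma*\Gb$ is Lipschitz on $\R$, and by \eqref{lastpoint} its derivative on $(0,\infty)$ is $\Gb-\ind_{\B^c}u_e$. Therefore $T[\Gamma_2]=\int_{\B^c}u_eR_o$. Since $R_oR_e$ decreases from $1$ to $0$, we have $\int_{\B^c}(u_oR_e+u_eR_o)=1$, and so
\[
T[\Gamma_2]=\frac12-\frac12\int_{\B^c}d.
\]
Adding the two contributions gives $T[\Gamma]=\frac{1+\sigma^2}{2}+\Delta(\B)$. This proves \eqref{stein}.

For the last assertion, let $\Theta(x)\doteq\E[\beta-X^-;X>x]$. Since $\E[\beta-X^-]=0$, the left-hand side of \eqref{stein} equals $\int f'\Theta$ whenever $f'$ has compact support. Hence $\overline Tp=\Theta$ almost everywhere. The variable $X$ is unbounded above, because $X\ge\xi(0)-\beta$. It is also unbounded below. Indeed, for $a>0$ the law of $\xi-a\Gamma$ is equivalent to that of $\xi$ by the Cameron--Martin theorem, and by \eqref{snell} this shift lowers $X$ by at least $a\Gamma(0)$. It follows that $\Theta(x)>0$ for $x\ge-\beta$, and that $\Theta(x)=\E[X^--\beta;X\le x]>0$ for $x<-\beta$. So $\overline T>0$ almost everywhere, and
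\[
\Theta'=(x^--\beta)p=(x^--\beta)\Theta/\overline T.
\]
Integrating from $\Theta(0)=\beta\,\P\{X>0\}$ gives \eqref{density}. \qed

\section{Comparison with the Halfin--Whitt formula.}\label{sec_comp}

In Sections \ref{sec_concave} and \ref{sec_convex}, $\B\subset(0,\infty)$ is an arbitrary deterministic Borel set for which $u_o$ and $u_e$ are integrable. We assume $\sigma^2\le1$, so that $0\le\theta\le1/2$.

\subsection{Log-concave densities.}\label{sec_concave}

\begin{lemma}\label{lem_concave}
If $g$ is log-concave, then $\Delta(\B)\le0$.
\end{lemma}

\begin{proof}
Replacing $\B$ by $\B\cap(0,L]$ does not change the integrand of \eqref{Delta} on $(0,L]$. After this change, the integral over $(L,\infty)$ is at most $R_o(L)R_e(L)$ in absolute value, and this tends to zero as $L\to\infty$. We may therefore assume that $\B\subset(0,L]$.

Give a point weight $1$ if it lies in $\B$ and weight $\theta$ otherwise. For $r\ne s$, consider two independent renewal processes with first points $r$ and $s$. Stop both at the first point, of either process, that lies outside $\B$. Let $K(r,s)$ be the expected total weight of the points of the first process, minus that of the second. The function $K$ is bounded and antisymmetric, and
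\[
\Delta(\B)=\iint g(r)\Gb(s)K(r,s)\,dr\,ds=\iint_{r<s}\Gb(r)\Gb(s)\big(h(r)-h(s)\big)K(r,s)\,dr\,ds.
\]
A log-concave density has a nondecreasing hazard rate. So it suffices to show that $K(r,s)\ge0$ for $r<s$.

Let $r<s$. If $r\notin\B$, then $K(r,s)=\theta\ge0$. If $r\in\B$, then $K(r,s)=1+\int g(r'-r)K(r',s)\,dr'$. For $r'>s$ we write $K(r',s)=-K(s,r')$ and apply the same two rules to $K(s,r')$. If $s\notin\B$, this gives
\[
K(r,s)=1-\theta\Gb(s-r)+\int_r^sg(r'-r)K(r',s)\,dr'.
\]
If $s\in\B$, it gives, after another use of antisymmetry,
\begin{align*}
K(r,s)={}&G(s-r)+\int_r^sg(r'-r)K(r',s)\,dr'\\
&+\iint_{s<r'<s'}\big[g(r'-r)g(s'-s)-g(s'-r)g(r'-s)\big]K(r',s')\,dr'\,ds'.
\end{align*}
The numbers $r'-r$ and $s'-s$ lie between $r'-s$ and $s'-r$, and the two pairs have the same sum. By log-concavity, the bracket is nonnegative.

Hence $K\ge PK$ on $\{r<s\}$, where $P$ is the nonnegative kernel given by the integrals above, and $P(r,s;\cdot)=0$ for $r\notin\B$. The $r'$-marginal of $P(r,s;\cdot)$ is at most $g(r'-r)\,dr'$. Therefore
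\[
K^-(r,s)\le P^nK^-(r,s)\le\|K\|_\infty\,\PS\{r+S_{n-1}\le L\},
\]
which tends to zero as $n\to\infty$.
\end{proof}

\subsection{Log-convex densities.}\label{sec_convex}

For $i=o,e$, let $M_i(t)$ be the expectation of the distance from $t$ to the next point of process $i$, on the event that this process has not stopped by time $t$. That is,
\begin{equation}\label{Mdef}
M_o(t)=\Gb_e(t)+\big((\ind_\B u_o)*\Gb_e\big)(t),\qquad M_e(t)=\int_t^\infty\Gb_e+\big((\ind_\B u_e)*\Gb_e\big)(t),
\end{equation}
with the convolutions taken over $[0,t]$.

\begin{lemma}\label{lem_convex}
If $g$ is log-convex, then
\begin{equation}\label{ratios}
\frac{u_o}{R_o}\ge\frac{u_e}{R_e},\qquad\frac{M_e}{R_e}\ge\frac{M_o}{R_o}\ge1,
\end{equation}
and $0\le\Delta(\B)\le(c^2-1)/2$.
\end{lemma}

\begin{proof}
Fix $t>0$. Let $\nu$ be a linear combination of the measures $\delta_t$, $ds$ and $(s-t)\,ds$ on $[t,\infty)$. Let $k$ be the continuous solution on $(-\infty,t]$ of the Volterra equation
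\begin{equation}\label{volterra}
k(r)=\int_{[t,\infty)}g(s-r)\,\nu(ds)+\int_r^tg(s-r)\ind_\B(s)k(s)\,ds.
\end{equation}
We have $\B\subset(0,\infty)$ and $\int_{-\infty}^0g(s-r)\,dr=\Gb(s)$ for $s>0$. So conditioning on the first point shows that, for the three basic choices of $\nu$, the pair $\big(k(0),\int_{-\infty}^0k\big)$ equals
\[
(u_o(t),u_e(t)),\qquad(R_o(t),R_e(t)),\qquad(M_o(t),M_e(t)),
\]
respectively.

We claim the following. If, for some $t_0\ge t$, the measure $\nu$ is nonnegative on $[t,t_0]$ and nonpositive on $(t_0,\infty)$, and if $k(0)\le0$, then $k\le0$ on $(-\infty,0]$. To prove this, let $r_*$ be the largest $r\in[0,t]$ with $k(r)\le0$, and set $\nu_*=\nu+\ind_{\B\cap(r_*,t)}k\,ds$. The measure $\nu_*$ is nonnegative on $[r_*,t_0]$ and nonpositive on $(t_0,\infty)$, and $k(r_*)=\int g(s-r_*)\nu_*(ds)$. For $r<r_*$, log-convexity implies that $q(s)\doteq g(s-r)/g(s-r_*)$ is nondecreasing on $[r_*,\infty)$. Hence
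\[
\int g(s-r)\,\nu_*(ds)\le q(t_0)\,k(r_*)\le0.
\]
By \eqref{volterra}, $k(r)^+\le\|g\|_\infty\int_r^{r_*}k(s)^+ds$ for all $r<r_*$. Gronwall's inequality proves the claim.

Apply the claim with $\nu=\delta_t-\lambda\,ds$ and $\lambda=u_o(t)/R_o(t)$. Then $k(0)=0$, so $u_e(t)\le\lambda R_e(t)$. Next apply it with $\nu=(\lambda-(s-t))\,ds$ and $\lambda=M_o(t)/R_o(t)$. This gives $\lambda R_e(t)\le M_e(t)$. A log-convex density has a nonincreasing hazard rate, so $\Gb_e\ge\Gb$. Comparing \eqref{Mdef} with \eqref{lastpoint}, we get $M_o\ge R_o$. This proves \eqref{ratios}.

By \eqref{ratios}, $d=u_oR_e-u_eR_o$ is nonnegative, and so $0\le\Delta(\B)\le\int_0^\infty d$. The function $\Lambda\doteq R_oM_e-R_eM_o$ is also nonnegative, and $\Lambda(0)=(c^2-1)/2$. Since $R_i'=-\ind_{\B^c}u_i$ and $M_i'=\ind_\B u_i-R_i$,
\[
-\Lambda'=\ind_\B\,d+\ind_{\B^c}(u_oM_e-u_eM_o).
\]
Again by \eqref{ratios}, $u_oM_e-u_eM_o\ge(M_o/R_o)\,d\ge d$. Hence $-\Lambda'\ge d$, and $\int_0^\infty d\le\Lambda(0)$.
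\end{proof}

\subsection{Proofs of Theorem \ref{thm_comp} and Corollary \ref{cor_wait}.}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
Fix $v>0$ and $y\ge0$. Let $p_v$ be the probability density with $p_v'/p_v=(x^--\beta)/v$, and let $F_v$ be its c.d.f. A direct calculation gives $1-F_v(y)=\Psi_v(y)$. The function
\[
f(x)\doteq-\frac{F_v(x\wedge y)\,\big(1-F_v(x\vee y)\big)}{v\,p_v(x)}
\]
satisfies, for $x\ne y$,
\[
vf'(x)-(\beta-x^-)f(x)=\ind_{\{x>y\}}-\Psi_v(y).
\]
On $[y,\infty)$ it is constant, because $p_v$ is exponential there. On $(-\infty,y]$ it is nonincreasing, because $p_v$ is log-concave and hence $F_v/p_v$ is nondecreasing. The Gaussian tail bound shows that $f$ and $x^-f$ are bounded, so $f$ is Lipschitz. By Theorem \ref{thm_eq},
\[
\P\{X>y\}-\Psi_v(y)=\E[(v-T)f'(X)].
\]
Since $f'\le0$, we conclude that $\P\{X>y\}\le\Psi_v(y)$ if $T\le v$ almost surely, and that $\P\{X>y\}\ge\Psi_v(y)$ if $T\ge v$ almost surely. For log-concave $g$, Lemma \ref{lem_concave} gives $T\le(\sigma^2+1)/2$. For log-convex $g$, Lemma \ref{lem_convex} gives $(\sigma^2+1)/2\le T\le(\sigma^2+c^2)/2$.
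\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_wait}]
Poisson arrivals see time averages, and $X$ has no atoms. Hence
\[
\P\{W^{(N)}>0\}=\P\{X^{(N)}\ge N\}\to\P\{X>0\}.
\]
By the distributional form of Little's law \cite{HN}, $(X^{(N)}-N)^+$ is a mixed Poisson variable with parameter $(N-\beta\sqrt N)W^{(N)}$. Taking Laplace transforms shows that $\sqrt N\,W^{(N)}\Rightarrow X^+$. So the limit in question is $\P\{X>y\}$ for every $y\ge0$, and Theorem \ref{thm_comp} applies with $\sigma^2=1$.
\end{proof}

\section{Service distributions with many time scales.}\label{sec_diffuse}

The proof of Theorem \ref{thm_diffuse} has two steps. We first find a Gaussian event on which the queue is nonempty. We then use the identity $\E[X^-]=\beta$ to show that this event accounts for almost all of the delay. We suppress the index $n$, and write $\delta=\delta(G)$ and $U(t)=U([0,t])$.

\subsection{Averages of the Gaussian input.}

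Fix an integer $m\ge2$. For $1\le i\le m$, define $t_i$ by $\Gb_e(t_i)=i/m$, so that $t_1>\cdots>t_m=0$. Let $\rho_i$ be the restriction of $U$ to $[0,t_i]$, normalized to be a probability measure, and set $\eta_i\doteq\xi[\rho_i]$. In particular, $\eta_m=\xi(0)$.

\begin{lemma}\label{lem_BM}
As $\delta\to0$, the covariance of $\eta_i$ and $\eta_j$ converges to $(i\wedge j)/m$.
\end{lemma}

\begin{proof}
Since $\Gb(t)\le1\wedge(\delta/t)$, we have $\int\Gb^2\le2\delta$. By \eqref{Gamma}, we may therefore replace $\Gamma(t)$ by $\Gb_e(|t|)$. This settles the case $i=j=m$.

Let $i\le j$ with $i<m$, and let $0<\epsilon<1/2$. Under $\rho_i(dr)\rho_j(ds)$ we have $|r-s|\le t_i$. When $|r-s|\ge\epsilon t_i$, the bound $\Gb(t)\le\delta/t$ gives
\[
\frac im\le\Gb_e(|r-s|)\le\frac im+\delta\log\frac1\epsilon.
\]
Wald's identity, applied to the steps and to the steps truncated at $t$, gives $t\le U(t)\le2t/G_e(t)$. Also, $U$ assigns mass at most $U(t)$ to any interval of length $t$. So for small $\delta$ and every $s$,
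\[
\rho_i\{r:|r-s|<\epsilon t_i\}\le\frac{U(2\epsilon t_i)}{U(t_i)}\le\frac{4\epsilon}{G_e(2\epsilon t_i)}\le\frac{4\epsilon}{1-i/m-\delta\log(1/(2\epsilon))}.
\]
Let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_diffuse}.}

In \eqref{snell}, stop the walk when it first exceeds $t_i$, and let the horizon tend to infinity. This gives
\[
X\ge U(t_i)(\eta_i-\beta),\qquad1\le i\le m.
\]
So $X>0$ on the event $\mathcal E_m\doteq\{\max_i\eta_i>\beta\}$, and
\[
0\le X^-\le I_m\doteq(\beta-\eta_m)\ind_{\mathcal E_m^c}.
\]
Let $B$ be a standard Brownian motion. By Lemma \ref{lem_BM}, $(\eta_i)_{i\le m}\Rightarrow(B_{i/m})_{i\le m}$ as $\delta\to0$, with bounded second moments. Hence $I_m$ converges in distribution, and in mean value, to $(\beta-B_1)\ind_{\{\max_iB_{i/m}\le\beta\}}$. As $m\to\infty$, this variable converges in $\mathbb L^1$ to
\[
I\doteq(\beta-B_1)\ind_{\{\max_{t\le1}B_t\le\beta\}},
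\]
which is the absorbed Brownian motion in the statement of the theorem. By optional stopping, $\E[I]=\beta$. Since also $\E[X^-]=\beta$,
\begin{equation}\label{squeeze}
\lim_{m\to\infty}\lim_{\delta\to0}\E|I_m-X^-|=\lim_{m\to\infty}\lim_{\delta\to0}\E[I_m]-\beta=0.
\end{equation}
Thus $X^-\Rightarrow I$.

For every $\epsilon>0$, Markov's inequality gives
\[
\P(\mathcal E_m)\le\P\{X>0\}\le\P(\mathcal E_m)+\P\{0\le\beta-\eta_m\le\epsilon\}+\epsilon^{-1}\E|I_m-X^-|.
\]
Let $\delta\to0$, then $m\to\infty$, and then $\epsilon\to0$. By \eqref{squeeze} and the reflection principle,
\[
\P\{X>0\}\to\P\Big\{\max_{t\le1}B_t>\beta\Big\}=2(1-\Phi(\beta)).\qquad\qed
\]

\appendix

\section{Examples of service distributions.}\label{apx}

By \cite[Appendix E]{AR}, Assumption \ref{asm_ser} holds for phase-type distributions, log-normal distributions, Gamma distributions with shape parameter at least $3$, and Lomax distributions with shape parameter greater than $3$.

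\emph{Log-concave and log-convex densities.} The Gamma densities just listed are log-concave. Convolution preserves log-concavity, so sums of independent exponential variables have log-concave densities, and these include all Erlang distributions. Lomax densities are log-convex. Addition preserves log-convexity, so hyperexponential densities are log-convex.

\emph{Log-normal distributions.} Let the service time be $\exp(aZ-a^2/2)$, where $Z$ is standard normal and $a>0$. Write $t=\exp(az-a^2/2)$. If $z\ge a/4$, then
\[
t\,\Gb(t)\le\frac{t\,\phi(z)}{z}=\frac{\phi(z-a)}{z}\le\frac{4}{a\sqrt{2\pi}}.
\]
If $z<a/4$, then $t\,\Gb(t)\le t\le e^{-a^2/4}$. Hence $\delta(G)\to0$ as $a\to\infty$.

\emph{Hyperexponential distributions.} For $1\le i\le n$, mix exponential distributions with means $m_i=\kappa2^i$ and probabilities $1/(nm_i)$, where $\kappa$ is chosen so that the probabilities sum to one. The mixture has mean one, and
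\[
t\,\Gb(t)=\frac1n\sum_{i=1}^n\frac{t}{m_i}e^{-t/m_i}\le\frac1n\sup_{x>0}\sum_{i\in\mathbb Z}2^ix\,e^{-2^ix}.
\]
The supremum is finite, so $\delta(G)=\mathcal O(1/n)$.

\end{document}
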